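\documentclass{amsproc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Linear forms]{Linear forms for connections with a dimension shift}
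\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential equations of a family of Feynman integrals depend rationally on the dimensional regulator $\eps$. We ask when an algebraic change of basis makes them linear in $\eps$. We prove that this is possible for every Feynman graph with independent masses. It is also possible for every semisimple system having a regular shift $\eps\mapsto\eps+1$, hence for the irreducible blocks of any family of Feynman or Euler integrals. The proofs use modifications of vector bundles and principal bundles on the $\eps$-line. A hypergeometric example shows that a reducible system can fail to have a linear form.
\end{abstract}

\maketitle

\section{Introduction}

Suppose given a family of integrals $\int f^{\eps}\omega$ depending algebraically on some parameters $x$. A basis $J$ of the family satisfies a differential equation $dJ=A(x,\eps)J$ whose matrix is rational in $\eps$. A {\em linear form} is a basis for which
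\begin{equation}\label{linear}
A(x,\eps)=A^{(0)}(x)+\eps A^{(1)}(x).
\end{equation}
The changes of basis which we allow are rational in $\eps$ and algebraic in $x$.

For Feynman integrals in dimension $4-2\eps$, Argeri et al.\ \cite{Argeri} proposed \eqref{linear} as the starting point for computations. Indeed, the gauge transformation by a fundamental solution of $A^{(0)}$ then makes the matrix proportional to $\eps$, as in Henn's method \cite{Henn}. They found linear forms by trial and error, and left open whether these exist in general \cite[\S 8]{Argeri}. More have since been found in elliptic and other non-polylogarithmic examples \cite{Lee} \cite{ChaubeySotnikov}, and linearity is a hypothesis in the recent method of \cite[\S 3.4]{BCP}. The algorithm of \cite{epscoll} is observed to give matrices which are Laurent polynomials in $\eps$ on the maximal cut; the unwanted powers are then removed by transformations which may be transcendental. We know of no earlier general existence theorem for \eqref{linear}.

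The problem can be viewed as one of semistability. Let $k$ be the field of algebraic functions of $x$. The integrals span a vector space over $k(\eps)$, and we look at its extensions to a vector bundle $E$ on the projective line with coordinate $\eps$, such that
$$
\nabla : E\rightarrow E(\infty)\otimes\Omega^1_{k/\cc}.
$$
If $E$ is semistable then a twist of it is trivial, and the global sections give \eqref{linear}. If it isn't, we try to make an elementary modification which cuts down the maximal destabilizing subbundle. When the leading term of $\nabla$ at $\eps=\infty$ has distinct eigenvalues, such a modification is always available and the iteration ends at a linear form. We will see in Theorem \ref{feynman} that this covers all Feynman graphs with independent masses, at any number of loops.

For special masses, or for a general $f$, there may be too few modifications at infinity. Others are provided by the dimension shift $\eps\mapsto\eps+1$ \cite{Tarasov}. It transports lattices to a finite point both from the far right and from the far left, and if the two differ we get a modification at every point of an arithmetic progression. These turn out to be Zariski dense among the Hecke modifications of their type for the Galois group of the system. This leads to Theorem \ref{main}: every semisimple system has a linear form.

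We finish with reducible systems. The theorem extends to those which split formally at $\eps=\infty$, but Theorem \ref{counter} shows that it is false without any hypothesis. The outcome is thus parallel to that of Hilbert's twenty-first problem, with the theorem of Bolibruch and Kostov on one side and Bolibruch's counterexamples on the other \cite{AB} \cite{Kostov}. Our counterexample is not obtained from a graph, and the case of reducible Feynman families with special masses is not completely decided here, see Question \ref{special}.

\section{Admissible lattices}\label{sec-lattices}

Let $K$ be an algebraic extension of the function field of a complex variety, and $k$ its algebraic closure. Choose a basis of commuting derivations $\partial_i$ of $K$ over $\cc$, and extend them to $K(\eps)$ by $\partial_i\eps=0$. Put $u:=1/\eps$ and $\sigma(h)(\eps):=h(\eps+1)$.

If $p$ is a closed point of $\pp^1_K$, a {\em lattice at $p$} in a finite dimensional $K(\eps)$-vector space is the $\Oo_p$-span of a basis. We can pass freely to the completion of $\Oo_p$.

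\begin{definition}
A {\em system} over $K$ is a finite dimensional $K(\eps)$-vector space $M$, with an integrable connection given by commuting operators $\nabla_i$ over the $\partial_i$, and a $\sigma$-semilinear bijection $\tau$ commuting with the $\nabla_i$. We require it to be {\em regular}: there is a lattice $\Lambda$ at $\infty$ with $\tau\Lambda=\Lambda$ and $u\nabla_i\Lambda\subset\Lambda$.
\end{definition}

Regularity passes to subquotients, tensor products and duals. It also passes to extensions, by multiplying the lattice of the subobject by a large power of $\eps$. Twisted de Rham cohomology gives systems, see \S \ref{sec-feynman}. In a basis we write $\nabla_i=\partial_i+A_i$ and $\tau=T\sigma$. The basis is a {\em linear form} if the $A_i$ are polynomials of degree $\leq 1$ in $\eps$.

\begin{theorem}\label{main}
If $M$ is a direct sum of irreducible systems, then it has a linear form over $k$.
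\end{theorem}

Here irreducibility refers to subspaces preserved by both $\nabla$ and $\tau$. We prove the theorem in \S \ref{sec-principal}. It implies that any system has a block triangular form over $k$ with linear diagonal blocks.

Call a lattice {\em admissible} if it is preserved by the $\nabla_i$ when $p$ is finite, or by the $u\nabla_i$ when $p=\infty$. An {\em admissible bundle} is a vector bundle $E$ on $\pp^1_K$ with generic fiber $M$ and admissible stalks. Its twists $E(d\infty)$ are again admissible. Linear forms are the same thing as bases of global sections of trivial admissible bundles.

Fix a basis, with its {\em standard} lattices $\Lambda^0_p$. Since $\tau$ takes lattices at $p+1$ to lattices at $p$, for finite $p$ we can put
\begin{equation}\label{pm}
\Lambda^+_p:=\tau^j\Lambda^0_{p+j},\qquad \Lambda^-_p:=\tau^{-j}\Lambda^0_{p-j}\qquad (j\gg 0).
\end{equation}
The matrices $T^{\pm1}$ and $A_i$ have finitely many poles, so these lattices are independent of $j$ and admissible. Using $\Lambda^+_p$ at the finite poles of the $A_i$, and regularity at $\infty$, we see that admissible bundles exist.

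\begin{lemma}\label{unique}
Let $\pi$ be a uniformizer at $p$, and $\partial$ a derivation of $\Oo_p$ such that $\partial\pi$ is a unit. An operator $D$ satisfying the Leibniz rule over $\partial$ preserves at most one lattice at $p$. In particular, at a finite point $p\notin\cc$ the admissible lattice is unique.
\end{lemma}
\begin{proof}
Suppose $\Lambda$ and $\Lambda'$ are preserved, and $\pi^j\Lambda\subset\Lambda'$ with $j>0$. The formula $D(\pi^jv)=j\pi^{j-1}(\partial\pi)v+\pi^jDv$ gives $\pi^{j-1}\Lambda\subset\Lambda'$. Hence $\Lambda\subset\Lambda'$, and we conclude by symmetry.
\end{proof}

If $\Lambda$ is admissible at $\infty$, the $u\nabla_i$ induce commuting $K$-linear endomorphisms $\theta_i$ of $\Lambda/u\Lambda$. Their joint eigenvalues, counted with multiplicity, are elements of $\Omega^1_{k/\cc}$ forming the {\em spectrum} of $M$. It doesn't depend on $\Lambda$. Indeed, using the lattices $\Lambda'+u^j\Lambda$ we reduce to comparing $\Lambda$ and $\Lambda'$ with $u\Lambda\subset\Lambda'\subset\Lambda$, and then both reductions are made up of $\Lambda/\Lambda'$ and $\Lambda'/u\Lambda$. The spectrum is additive in exact sequences.

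\section{Modifications at infinity}\label{sec-infinity}

The method of modifying an object repeatedly, as dictated by its maximal destabilizing subobject, is due to Langton \cite{Langton}, and to Simpson \cite{Simpson} for filtered bundles with connection. On $\pp^1$ it takes a very simple form. The following statement is an analogue of Turrittin's theorem on the Birkhoff standard form \cite{Turrittin}.

\begin{proposition}\label{simple}
Suppose the spectrum of $M$ consists of $n=\dim M$ distinct forms $\eta_j$, defined over $K$. Then $M$ has a linear form over $K$, in which $A^{(1)}={\rm diag}(\eta_1,\ldots,\eta_n)$.
\end{proposition}
\begin{proof}
Let $E\cong\bigoplus\Oo(d_j)$ be an admissible bundle, with $d_1\geq\cdots\geq d_n$. Its fiber at $\infty$ is the direct sum of $n$ eigenlines for the $\theta_i$. If $d_1>d_n$, let $H\cong\Oo(d_1)^h$ be the maximal destabilizing subbundle. Choose an eigenline onto which the fiber of $H$ projects nontrivially, and let $E'\subset E$ be the kernel of the projection to that line. The projection commutes with the $\theta_i$, so $E'$ is admissible. There is an exact sequence
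$$
0\rightarrow \Oo(d_1)^{h-1}\oplus\Oo(d_1-1)\rightarrow E'\rightarrow E/H\rightarrow 0,
$$
which splits because the summands of $E/H$ have degree $<d_1$. So one of the largest $d_j$ has gone down by one and the others are unchanged. After $\sum(d_j-d_n)$ steps we reach $\Oo(d_n)^n$. Twist this to be trivial, and take global sections whose values at $\infty$ are eigenvectors.
\end{proof}

\section{Euler integrals and Feynman graphs}\label{sec-feynman}

Let $Y$ be a smooth quasiprojective variety over $K$, with an invertible function $f$ and a simple normal crossings divisor $Z$. The integrals of $f^\eps\omega$ over chains with boundary in $Z$ are periods of
$$
M:={\mathbb H}^q\bigl(Y,\ \Omega^{\cdot}_{Y/K}(\log Z)(-Z)\otimes_K K(\eps),\ d+\eps\,d\log f\bigr).
$$
This has the Gauss-Manin connection, and the shift $\tau\omega:=f\sigma(\omega)$.

\begin{lemma}\label{euler}
$M$ is a system.
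\end{lemma}
\begin{proof}
Choose a smooth compactification $\overline Y=Y\cup D_\infty$ such that $D:=D_\infty\cup\overline Z$ has simple normal crossings. For a divisor $B=\sum b_iD_i$ supported on $D$, let $C(B)$ be the complex with terms
$$
C(B)^j:=\eps^j\Oo_\infty\otimes_K\Omega^j_{\overline Y/K}(\log D)(B)
$$
and differential $d+\eps\,d\log f$. We use the homotopy of \cite[\S 2]{EV}. If $t$ is a local coordinate defining $D_i$, contraction with $ut\,\partial/\partial t$ shows that multiplication by $\ord_{D_i}(f)-ub_i$ is locally null-homotopic on $C(B)/C(B-D_i)$.

This quotient is therefore acyclic over $K(\eps)$ when $b_i>0$. Letting the poles along $D_\infty$ increase, we find that the image $\Lambda$ of ${\mathbb H}^q(C(-\overline Z))$ is a lattice in $M$. The quotient is acyclic over $\Oo_\infty$ when $\ord_{D_i}(f)\neq 0$. As $\tau$ maps $C(B)$ bijectively to $C(B-{\rm div}f)$, we get $\tau\Lambda=\Lambda$. Finally, the same complex can be made with forms over $\cc$ in place of $K$, and the construction of Katz and Oda \cite{KatzOda} applied to it gives $\nabla_i\Lambda\subset\eps\Lambda$.
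\end{proof}

Consider now a Feynman graph with $r$ edges and $L$ loops. Its Lee-Pomeransky polynomial \cite{LP} is
$$
\Gg(\alpha)=\Uu(\alpha)\bigl(1+{\textstyle\sum} m_i\alpha_i\bigr)+{\mathcal F}_0(\alpha).
$$
Here the $m_i$ are the squared masses, and the Symanzik polynomials $\Uu\neq 0$ and ${\mathcal F}_0$ are homogeneous in $\alpha_1,\ldots,\alpha_r$ of degrees $L$ and $L+1$. Their coefficients lie in the function field $K_0$ of the external kinematics, which may be as special as we like. Up to Gamma factors, the Feynman integrals of the graph and of its contractions are integrals of monomials times $\Gg^{\eps-2}$ over the positive orthant and its faces. Accordingly, the {\em system of the graph} is the above $M$ for
$$
Y=\aaa^r-\{\Gg=0\},\quad f=\Gg,\quad Z=\{\alpha_1\cdots\alpha_r=0\},\quad q=r.
$$
Let $\Sigma\subset Y$ be the subscheme defined by $\alpha_i\,\partial\Gg/\partial\alpha_i=0$ for all $i$. Its points are the critical points of $\Gg$ on the coordinate strata.

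\begin{theorem}\label{feynman}
Suppose the masses are independent, that is $K=K_0(m_1,\ldots,m_r)$ is purely transcendental of degree $r$ over $K_0$. Then $\Sigma$ is finite and reduced, and over the field generated by its points $\alpha^{(1)},\ldots,\alpha^{(n)}$ the system of the graph has a linear form
$$
A=A^{(0)}+\eps\,{\rm diag}\bigl(d\log\Gg(\alpha^{(1)}),\ldots,d\log\Gg(\alpha^{(n)})\bigr).
$$
Each of its subquotients has a linear form over the same field.
\end{theorem}

The relation between critical points and the limit $\eps\rightarrow\infty$ is familiar from \cite{LP} \cite{MP}. The point of the proof is that $\Gg$ is the restriction of a homogeneous polynomial to a generic affine hyperplane, a situation studied in \cite{DP}.

\begin{proof}
Put $P(\alpha,y):=y\,\Uu+{\mathcal F}_0$ and $\ell:=y-\sum m_i\alpha_i$. Identify $\aaa^r$ with the chart $\ell=1$ of $\pp^r$, so that $\Gg=P/\ell^{L+1}$. Let $\overline Y\rightarrow\pp^r$ be an embedded resolution of $\{P\alpha_1\cdots\alpha_r=0\}$, defined over $K_0$, which is an isomorphism away from $P=0$. The hyperplane $\ell=0$ is generic, so by Bertini we still have normal crossings after adding its pullback.

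The order of $\Gg$ is $-(L+1)$ along that pullback, and positive along the other components of $D_\infty$. Hence the section $d\log\Gg$ of $\Omega^1_{\overline Y/K}(\log D)$ has no zero on $D_\infty$. Its zero scheme is $\Sigma$, which is thus both proper and affine, so finite. The complex $C(-\overline Z)/u$ is the Koszul complex of this section, and its only cohomology sheaf is a line bundle on $\Sigma$ in degree $r$. Therefore ${\mathbb H}^r(C(-\overline Z))$ is free over $\Oo_\infty$, and $\Lambda/u\Lambda$ is a free $\Oo(\Sigma)$-module of rank one. For a derivation $\partial$ of $K$, the operator $u\nabla_\partial$ acts on it as multiplication by $\partial\Gg/\Gg$, the derivative being taken with $\alpha$ fixed.

Euler's formula gives $\sum\alpha_i\,\partial\Gg/\partial\alpha_i=(L+1)\Gg-\Uu$. Thus $\Uu=(L+1)\Gg$ is invertible on $\Sigma$. Where $\Uu\neq0$ the equations of $\Sigma$ can be written
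$$
\alpha_iw_i=0,\qquad w_i:=m_i+\Uu^{-1}\partial P/\partial\alpha_i .
$$
View these as equations on an open subset of $\pp^r\times\aaa^r$ over $K_0$, where the second factor is the space of masses. We may take the $w_i$ as coordinates in place of the $m_i$, so the equations define a reduced scheme. Its generic fiber $\Sigma$ over the space of masses is therefore reduced.

It follows that the spectrum has one element for each point $\alpha^{(j)}$. This element is $d\log\Gg(\alpha^{(j)})$, since the point is critical in its stratum. Its value on $\partial/\partial m_i$ is $\alpha_i\Uu/\Gg=(L+1)\alpha_i^{(j)}$, so distinct points give distinct forms. Proposition \ref{simple} now applies to $M$ and to its subquotients.
\end{proof}

\begin{question}
For which graphs is there a linear form over $K$ itself?
\end{question}

\section{Principal bundles}\label{sec-principal}

In this section the ground field is $k$, and $F:=k(\eps)$. Systems form a rigid abelian tensor category with $\End({\bf 1})=\cc$. By tannakian duality \cite{Deligne}, the subcategory generated by $M$ is the category of representations of a complex algebraic group $\Gamma\subset GL_n$, the {\em Galois group}. The system $M$ is associated to a $\Gamma$-torsor over $F$ provided with $\nabla$ and $\tau$. If $\Gamma$ is connected the torsor has an $F$-point, by the theorems of Tsen and Steinberg \cite{Steinberg}, so there is a basis with $T\in\Gamma(F)$ and $A_i\in{\rm Lie}(\Gamma)\otimes F$. Conversely if $(T,A)$ takes values in an algebraic group $J$, then we get a system from each representation of $J$, and the Galois group of these is a subgroup of $J$ defined up to conjugacy.

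Theorem \ref{main} will be deduced from the following.

\begin{proposition}\label{simplegroup}
Let $G$ be a simple group of adjoint type, with Lie algebra $\g$. Suppose $(T,A)$ is a $G$-valued system with Galois group $G$. Then a gauge transformation in $G(F)$ makes $A$ linear in $\eps$.
\end{proposition}

Let $V:=\g\otimes F$ be the adjoint system. It is irreducible. A {\em $G$-lattice} at $p$ is a point $g$ of the affine Grassmannian $G(\widehat F_p)/G(\widehat\Oo_p)$. We identify it with the lattice ${\rm Ad}(g)(\g\otimes\widehat\Oo_p)$, which is self-dual for the Killing form. The $\Lambda^\pm_p$ are admissible $G$-lattices. A collection of $G$-lattices, almost all standard, defines a $G$-bundle on $\pp^1_k$ \cite{BL}. Its topological type in $\pi_1(G)$ is the sum of the classes of the lattices. We are looking for a trivial admissible $G$-bundle.

\subsection{The lattice at infinity}

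The first step is a version of the minimal $K$-type argument of Moy and Prasad \cite{MoyPrasad}, which was applied to formal connections in \cite{BremerSage}. We recall from Kempf \cite{Kempf} that a nonzero unstable vector in a representation of $G$ has a canonical parabolic subgroup, depending only on the line it spans. Each maximal torus of this parabolic has a cocharacter for which the vector has only positive weights.

\begin{lemma}\label{infinity}
Every element of $\pi_1(G)$ is the class of an admissible $G$-lattice at $\infty$.
\end{lemma}
\begin{proof}
Fix a maximal torus $S\subset G$. A point $\xi\in X_*(S)\otimes{\mathbb R}$ grades $\g\otimes k((u))$, with $u^j\g_\alpha$ in degree $j+\alpha(\xi)$; we include $\alpha=0$. The $\partial_i$ preserve degrees. Let $r(A,\xi)$ be the minimum of $-1$ and the degrees occurring in the $A_i$.

Let $\xi$ vary, and let $A$ vary in its gauge class under $G(k((u)))$. The affine Weyl group has representatives in $G(\cc((u)))$, so we can keep $\xi$ in the closed fundamental alcove. Once $r$ is bounded below, only finitely many of the functions $j+\alpha$ are then relevant. Hence $r$ attains a maximum, at a pair $(A,\xi)$ with $\xi$ rational.

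Put $s:=\exp(2\pi\sqrt{-1}\,\xi)\in S$, and let $Z$ be the identity component of its centralizer. The map $h\mapsto u^{-\xi}hu^{\xi}$ embeds $Z(k)$ in $G(k((u)))$ and identifies its Lie algebra with the part of degree $0$. The resulting gauge transformations conjugate each homogeneous component of $A$, and add a term of degree $0$.

Suppose $r<-1$. Let $a_i\in\g\otimes k$ be the degree $r$ component of $A_i$, evaluated at $u=1$. Integrability in degree $2r$ says that the $a_i$ commute. Since $V$ is regular, $\nabla_i^N$ lowers degrees by at most $N$ plus a constant. Its component of degree $Nr$ is $(\ad a_i)^N$, so $a_i$ is nilpotent. Thus the tuple $(a_i)$ lies in the nilradical of a Borel subalgebra, and is unstable.

The element $s$ multiplies this tuple by a scalar. It therefore normalizes Kempf's parabolic, so it lies in a maximal torus of that parabolic. We obtain a cocharacter $\nu$ of $Z$ for which the $a_i$ have only positive weights. After a gauge transformation in $Z(k)$ we may assume $\nu\in X_*(S)$. Then $r(A,\xi+t\nu)>r$ for small $t>0$, contradicting maximality.

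So the $uA_i$ have degrees $\geq0$. Their components of degree $0$ commute, again by integrability, and can be conjugated into any chosen Borel subalgebra of ${\rm Lie}(Z)$. Take the one given by the affine roots which vanish at $\xi$ and are positive on the open alcove. Then the $uA_i$ lie in the standard Iwahori subalgebra of $\g\otimes k[[u]]$. This property is kept under gauge transformation by the normalizer of the Iwahori subalgebra in $G(\cc((u)))$, which contains elements of every class in $\pi_1(G)$.
\end{proof}

\subsection{The lattices coming from the shift}

\begin{lemma}\label{constant}
If $\Lambda^+_p=\Lambda^-_p$ for all finite $p$, then a gauge transformation in $G(F)$ makes $A$ independent of $\eps$.
\end{lemma}
\begin{proof}
In this case the $\Lambda^+_p$ are standard for almost all $p$. Together with a $\tau$-invariant lattice at $\infty$ they form a vector bundle, and $\tau$ acts $k$-linearly on the sections of its twists. Hence $W:=\{v\in V,\ \tau v=cv\}$ is nonzero for some $c\in k^*$. If $v\in W$ then $\nabla_iv-\eps(\partial_ic/c)v\in W$. So $W$ spans a subsystem, which must be $V$, and $V=W\otimes_kF$.

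Some bracket of two elements of $W$ is nonzero, and $\tau$ multiplies it by $c^2$. A nonzero coordinate $h$ of this bracket in a basis of $W$ satisfies $\sigma(h)=ch$, which forces $c=1$. Therefore $W$ is a $k$-form of the Lie algebra $V$, and it is isomorphic to $\g\otimes k$. The isomorphism gives an element of ${\rm Aut}(\g)(F)$, which lies in $G(F)$ after correction by a constant automorphism. In the new gauge $T=1$, so $\sigma(A)=A$.
\end{proof}

Assume from now on that $\Lambda^+_p\neq\Lambda^-_p$ for some $p$. Then $p\in\cc$ by Lemma \ref{unique}. Adding a large integer to $p$, we may suppose that $T$ and $A$ have no pole at $p+j$ for $j\geq0$, so $\Lambda^+_{p+j}$ is standard. In the coordinate $z=\eps-p-j$, the lattice $\Lambda^-_{p+j}$ is a point $\ell_j\in G(k((z)))/G(k[[z]])$, and
\begin{equation}\label{recursion}
\ell_{j+1}=T(p+j+z)^{-1}\ell_j .
\end{equation}
These points all lie in one orbit $Gr^\mu=G(k[[z]])z^\mu$, with $\mu\neq0$.

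\begin{lemma}\label{dense}
The points $(p+j,\ell_j)$, $j\geq 0$, are Zariski dense in $\aaa^1\times Gr^\mu$.
\end{lemma}
\begin{proof}
Choose $m\geq2$ such that the action on $Gr^\mu$ factors through the jet group $J:=G(\cc[z]/z^m)$. The pair $T(\eps+z)$, $A(\eps+z)$ is a $J$-valued system. Its Galois group $\Delta\subset J$ surjects onto $G$. We claim that $\Delta=J$; the argument is of the kind used in \cite{HardouinSinger} \cite{ArrecheSinger}.

The image of $\Delta$ in $G(\cc[z]/z^2)$ meets the normal subgroup $\g$ in $0$ or $\g$. In the first case the image is reductive, so the extension of systems $\g\otimes F[z]/z^2\rightarrow V$ splits. A splitting $v\mapsto v+zBv$ satisfies $dT/d\eps+T\sigma(B)=BT$ in $\End_F(V)$, which says that $d/d\eps-B$ commutes with $\tau$. This operator preserves almost all the standard lattices, hence both $\Lambda^+_p$ and $\Lambda^-_p$, contradicting Lemma \ref{unique}. So we are in the second case. The associated-graded of ${\rm Lie}(\Delta)$ for the $z$-adic filtration then contains $\g$ and $z\g$. Since $[\g,\g]=\g$, the claim follows.

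Consider the ring $F\otimes\Oo(J)$ with the operators $\nabla_i$ and $\tau$ coming from left translation. By the claim, its invariant ideals come from translation-invariant ideals of $\Oo(J)$, so the only proper one is zero. Let $I$ be the proper ideal of functions which vanish on $\{p+j\}\times\{h,\ hz^\mu=\ell_j\}$ for all large $j$. We have $(\tau\varphi)(\eps,h)=\varphi(\eps+1,T(\eps+z)^{-1}h)$, so $\tau I=I$ by \eqref{recursion}. Since $p+j$ is constant, at this value of $\eps$ and for $h\in J(k)$ we have
$$
(\nabla_i\varphi)(h)=\partial_i(\varphi(h))-d\varphi_h(\partial_ih+A_ih).
$$
If $hz^\mu=\ell_j$, admissibility of $\ell_j$ says that $h^{-1}(\partial_ih+A_ih)$ is in the Lie algebra of the stabilizer of $z^\mu$. Both terms then vanish for $\varphi\in I$. Thus $I$ is invariant, and $I=0$.
\end{proof}

\subsection{General Hecke modifications}

Let $E_0$ be a $G$-bundle on $\pp^1_k$, trivialized over a nonempty open set $U\subset\aaa^1$. A point $(s_i,\lambda_i)_{i\leq N}$ of $(U\times Gr^\mu)^N$ with distinct $s_i$ defines a new bundle $E$, by taking the lattice $\lambda_i$ at $s_i$.

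\begin{lemma}\label{hecke}
If $N\geq h^1(\ad E_0)$, then $H^1(\ad E)=0$ on a dense open subset of $(U\times Gr^\mu)^N$.
\end{lemma}
\begin{proof}
By Serre duality and the Killing form, $H^1(\ad E+\ad E_0)$ is dual to the space of sections $\varphi$ of $\ad E_0\otimes\Omega^1_{\pp^1}$ which lie in $\lambda_i$ at each $s_i$. The condition at $s_i$ puts $\varphi(s_i)$ into a proper parabolic subalgebra, which runs through a full conjugacy class as $\lambda_i$ varies. These conjugates have zero intersection because $\g$ is simple. So each successive $(s_i,\lambda_i)$ can be chosen to lower the dimension of the space, until it is zero. Fixing these $s_i$, we have $H^1(\ad E+\ad E_0)=0$ for general $(\lambda_i)$.

The tangent space to $(Gr^\mu)^N$ is $H^0((\ad E+\ad E_0)/\ad E)$, and the Kodaira-Spencer map is the connecting map to $H^1(\ad E)$. It is therefore surjective at a general point. On the other hand, every $G$-bundle on $\pp^1$ is induced from $\Oo(1)$ by a cocharacter \cite{Grothendieck}, so our bounded family has only finitely many isomorphism classes. One of them occurs on a dense open set, and in characteristic zero this implies that the Kodaira-Spencer map vanishes at a general point. Hence $H^1(\ad E)=0$ there, and we conclude by semicontinuity.
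\end{proof}

\begin{proof}[Proof of Proposition \ref{simplegroup}]
By Lemma \ref{constant} we may assume we are in the situation of Lemma \ref{dense}. Define an admissible $G$-bundle $E_0$ by taking $\Lambda^+$ at the finite poles of $A$ and the standard lattice at the other finite points. At $\infty$ use Lemma \ref{infinity} to make $E_0$ topologically trivial. Let $N\geq h^1(\ad E_0)$ be a multiple of the order of $\pi_1(G)$.

By Lemmas \ref{dense} and \ref{hecke} there are distinct $j_1,\ldots,j_N$ such that replacing $\Lambda^+$ by $\Lambda^-$ at the points $p+j_i$ gives a bundle $E$ with $H^1(\ad E)=0$. It is admissible and topologically trivial. Its cocharacter $\nu$ thus lies in the coroot lattice and satisfies $|\alpha(\nu)|\leq1$ for all roots $\alpha$. A nonzero minuscule coweight is never in the coroot lattice, so $\nu=0$. A trivialization of $E$ is the required gauge transformation.
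\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may pass to $k$, and replace $\tau$ by a power while rescaling $\eps$. Semisimplicity is kept in both cases, since the new socle comes from a subsystem of the old system and so has a complement.

Choose a power for which the Galois group $\Gamma$ is minimal. We claim that $\Gamma$ is connected. The quotient of the torsor by $\Gamma^0$ is the spectrum of a finite \'etale $F$-algebra, and a power of $\tau$ preserves each of its factors. The branch locus of such a factor in $\aaa^1$ is invariant under a translation, hence empty, so the factor is $F$. For that power of $\tau$ the torsor therefore reduces to $\Gamma^0$, and minimality gives the claim.

Passing to a summand, we may assume $M$ is irreducible with connected Galois group $\Gamma$, and that $(T,A)$ is $\Gamma$-valued. The center of $\Gamma$ consists of scalars, and its image in $PGL_n$ is a product of simple adjoint groups. Apply Proposition \ref{simplegroup} to each factor, and lift the gauge transformation from $PGL_n(F)$ to $GL_n(F)$. We get $A=A'+a\cdot 1$ with $A'$ linear and $a$ scalar.

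The connections $d+A'$ and $d+A$ both have admissible bundles. So does $d+a$, which is the line spanned by the identity in their $\Hom$. An admissible line bundle becomes trivial after a twist, so a scalar gauge transformation makes $a$ linear too.
\end{proof}

\section{The reducible case}\label{sec-reducible}

\begin{corollary}\label{split}
Suppose $M$ has a filtration by subsystems, with semisimple graded pieces, which splits as a filtration of connections over $k((u))$. Then $M$ has a linear form over $k$. The splitting exists whenever the spectra of the graded pieces are pairwise disjoint.
\end{corollary}
\begin{proof}
By Theorem \ref{main} and induction it suffices to consider an extension $0\rightarrow M'\rightarrow M\rightarrow M''\rightarrow0$ where $M'$ and $M''$ have linear forms, with trivial bundles $E'$ and $E''$. Let $s$ be the formal horizontal splitting. Lift the basis of $M''$ to $M$, and consider the finite poles $p$ of the off-diagonal block of $A$. If $p\in\cc$, we get an admissible lattice on multiplying $E'_p$ by $(\eps-p)^{-d_p}$ for some $d_p$. If $p\notin\cc$, the admissible lattice of $M$ induces $E'_p$ and $E''_p$ by Lemma \ref{unique}. At $\infty$ take $u^{\sum d_p}E'_\infty\oplus s(E''_\infty)$. The resulting admissible bundle is an extension of two trivial bundles, so it is trivial.

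If the spectra are disjoint, choose a $\cc$-linear combination $\partial$ of the $\partial_i$ which separates them. On a completed admissible lattice in $\Hom(M'',M')$ the operator $u\nabla_\partial$ is bijective modulo $u$, hence bijective. So there is a formal splitting $s$ with $\nabla_\partial s=0$. Then $\nabla_is\in\Hom(M'',M')\otimes k((u))$ is killed by $\nabla_\partial$, and vanishes.
\end{proof}

Some hypothesis of this kind is needed.

\begin{theorem}\label{counter}
There is a system which has no linear form over $k$.
\end{theorem}

We first strengthen what a linear form would give. Then we construct systems which impose inequalities between the lattices on their rank one pieces, and show that these inequalities have no solution in integers.

\subsection{Bundles preserved by endomorphisms}

\begin{lemma}\label{endo}
Let $M_0$ be a system over $k_0:=\overline{\cc(x)}$. There is a system $M$, over the algebraic closure $k$ of a purely transcendental extension of $k_0$, with the following property. If $M$ has a linear form, then $M_0\otimes k$ has an admissible bundle which is a sum of copies of $\Oo$ and $\Oo(1)$, and is preserved by all endomorphisms of the system $M_0$.
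\end{lemma}
\begin{proof}
Let $\varphi_i$ be a $\cc$-basis of the finite dimensional algebra of endomorphisms. Put $n:=2\dim M_0$, and adjoin variables $y_{ij}$ for $1\leq j\leq n^2+2$. Choose $c_j\in\cc$ linearly independent over $\qq$, and put $\omega_i:=\sum_jc_j\,dy_{ij}/y_{ij}$. Let $M$ be $(M_0\oplus M_0)\otimes k$ with the diagonal $\tau$, and with $\sum\omega_i\psi_i$ added to the connection, where $\psi_i(v',v''):=(\varphi_iv'',0)$. This is a system.

Let $\Lambda$ be an admissible lattice at $p$. Put $w:=1$ if $p$ is finite and $w:=u$ if $p=\infty$. We claim that $w\psi_i\Lambda\subset\Lambda$. For finite $p\notin\cc$ this follows from Lemma \ref{unique} applied to $\Lambda+\psi_i\Lambda$.

Suppose $p\in\cc\cup\{\infty\}$, and fix $i$. A derivation $D$ in the $k$-span of the $\partial/\partial y_{ij}$ acts on $M$ through the factor $k$, and $\nabla_D=D+\omega_i(D)\psi_i$. It induces an $\Oo_p$-linear map $\Lambda\rightarrow M/\Lambda$. By admissibility these maps lie in the span of $\psi_i$ and $\Hom(\Lambda,w^{-1}\Lambda/\Lambda)$, which has dimension at most $n^2+1$. So some nonzero $D$ preserves $\Lambda$.

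View $\Lambda$ as a subspace of $\pi^{-N}\Oo_p^n/\pi^N\Oo_p^n$, with $\pi=\eps-p$ or $u$, using a basis defined over $k_0$. Then $D$ preserves it if and only if $D$ kills the entries of its reduced echelon basis. So these $D$ are the derivations of $k$ over a certain subfield $k_1$, and some $y_{ij}$ is transcendental over $k_1$. The form $\omega_i$ is nonzero in $\Omega^1_{k/k_1}$, since its residue along a zero of that $y_{ij}$ is a nontrivial integer combination of the $c_j$. Hence we can choose $D$ preserving $\Lambda$ with $\omega_i(D)=1$. Then $w\psi_i=w\nabla_D-wD$ preserves $\Lambda$, as claimed.

Now let $E$ be a trivial admissible bundle for $M$, and $E''$ its image in the second copy of $M_0\otimes k$. Put $E_0:=\sum\varphi_i(E'')$. It contains $E''$, is admissible and globally generated, and is preserved by the endomorphisms. By the claim it embeds in $E(\infty)\cong\Oo(1)^n$. So its summands have degree $0$ or $1$.
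\end{proof}

\subsection{A hypergeometric system}

Let $I:=\{1,\ldots,32\}$, and choose $a_l\in\cc$ for $l\in I$ such that $1$ and the $a_l$ are linearly independent over $\qq$. For $S\subset I$ put
$$
C_S:=\bigcup_{l\in S}\bigl(-a_l+\half\zz\bigr),\qquad
\gamma_S:=\prod_{l\in S}\frac{\eps+a_l}{\eps+a_l+\frac12}.
$$
Let $R_S$ be the rank one system with basis $r_S$ such that $\nabla r_S=0$ and $\tau r_S=\gamma_Sr_S$.

Suppose one of the sets $S,S'$ contains the other, and their difference $D$ has $16$ elements. We will construct a system $N=N_{S',S}$ over $k_0$ with subsystem $R_{S'}$ and quotient $R_S$. Divide $D$ into two sets $D_+,D_-$ of size $8$. If $S'\supset S$ put
$$
P(s):=\prod_{D_+}(s+a_l),\qquad Q(s):=\prod_{D_-}(s+a_l+\half),\qquad h:=\prod_{D_-}(\eps+a_l).
$$
If $S'\subset S$, exchange $P$ and $Q$ and replace $h$ by $1/h$. With $\rho:=P/Q$ we have in either case
\begin{equation}\label{ratio}
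\frac{\rho(\eps)}{\rho(\eps+\frac12)}=\frac{\gamma_{S'}}{\gamma_S}\cdot\frac{\sigma(h)}{h},
\qquad \ord_\infty h=\frac{|S|-|S'|}{2},
\end{equation}
and the finite zeros and poles of $h$ are in $C_D$.

Put $\delta:=x\,\partial/\partial x$ and $\Ll_\eps:=Q(\delta+\eps-1)-xP(\delta+\eps)$. Let $N$ be the connection of rank $10$ generated by $z,y,e$ with the relations
$$
(\delta-\half)z=y,\qquad \Ll_\eps y=Q(\eps-1)e,\qquad \delta e=0.
$$
Let $N'$ be the subconnection generated by $y$, and $\Phi:=N'/\langle e\rangle$. Define $\tau$ on $N'$ by
$$
\tau e:=\rho(\eps)e,\qquad \tau y:=x^{-1}(y-e).
$$
This respects the relations, because $\Ll_{\eps+1}=x^{-1}\Ll_\eps x$ and $\Ll_\eps(y-e)=xP(\eps)e$. Now $x^{-1}e$ belongs to $(\delta-\half)N'$, and $x^{-1}\Ll_\eps=Q(\delta+\eps)x^{-1}-P(\delta+\eps)$. It follows that $\tau y=\rho(\eps+\half)y+(\delta-\half)v$ for some $v\in N'$. So we can extend $\tau$ to $N$ by $\tau z:=\rho(\eps+\half)z+v$.

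In the basis $(\delta+\eps)^jy$ of $\Phi$, the shift has matrix $x^{-1}$ and $\delta+\eps$ has a matrix independent of $\eps$. Thus the three graded pieces are systems, and so is $N$. The quotient $N/N'$ has the horizontal basis $t:=x^{-1/2}z$. Finally, multiply $\tau$ by $\gamma_S/\rho(\eps+\half)$. By \eqref{ratio} we can then identify $t=r_S$ and $e=h\,r_{S'}$.

\begin{lemma}\label{tie}
Let $k$ be as in Lemma \ref{endo}. Suppose an admissible lattice of $N\otimes k$ at $p$ induces the lattices generated by $\pi^{-b}e$ and $\pi^{-c}t$ on the subsystem and the quotient, where $\pi$ is a uniformizer. If $p$ is finite and not in $C_D$ then $b\geq c$. If $p=\infty$ then $b\geq c-1$.
\end{lemma}
\begin{proof}
At finite points the lattice spanned by $z,y,\delta y,\ldots,\delta^7y,e$ is admissible. So $b=c=0$ when $p\notin\cc$. Suppose $p\in\cc-C_D$, and look at the reduction of this standard lattice modulo $\pi=\eps-p$.

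The reduction of $\Phi$ is the hypergeometric equation $\Ll_0$ twisted by $x^{-p}$. The monodromy of $\Ll_0$ is irreducible, since the roots of $P$ and $Q$ are distinct modulo $\zz$ \cite[\S 3]{BH}. It is generated by the local monodromies at $0$ and $\infty$, each of which has multiplicatively independent eigenvalues. The differential Galois group is therefore connected, and the reduction of $\Phi$ stays irreducible over $k$. Hence our lattice induces $\pi^{-d}$ times the standard one on $\Phi$, for some $d$.

Next, the two successive extensions don't split modulo $\pi$. A splitting of $N'$ would give $w\in k$ with $\Ll_pw=Q(p-1)\neq0$. A splitting of $N/\langle e\rangle$ would give an identity of operators $(\delta-\half)v=1+w\Ll_p$, with $v$ of order $\leq7$ and $w\in k$. Taking adjoints ($\delta^*=-\delta$) and applying to $x^{-1/2}$, we would get
$$
\bigl(Q(p-\half-\delta)-xP(p-\half-\delta)\bigr)w=-1.
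$$
In both cases $(q_0(\delta)-xq_1(\delta))w$ is a nonzero constant. Here $q_0,q_1$ are monic of degree $8$ without integer roots, and the sums of their roots don't differ by an integer. Taking a trace, we may assume $w$ is rational in $x$ over the constants of $\delta$. It has no pole at a nonsingular point, nor at $x=1$ where no exponent is a negative integer. So $w$ is a Laurent polynomial. Its lowest and highest terms then contribute two different powers of $x$, which is impossible.

Consider one of these extensions, and let $\eta$ be its off-diagonal block in the standard basis. If the exponent of the subobject ($b$ or $d$) were smaller than that of the quotient ($d$ or $c$), a splitting of our lattice would give a matrix $g$ with $\eta+\nabla_\delta g\equiv0$ modulo $\pi$. If $g$ had a pole, its leading coefficient would be a nonzero horizontal map between irreducible connections of different ranks. So $g$ is regular and the extension splits modulo $\pi$, a contradiction. Therefore $b\geq d\geq c$.

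Suppose now $p=\infty$, and work over $k((u))$. Since $u^8\Ll_\eps=(1-x)+O(u)$, the equation $\Ll_\eps y_0=Q(\eps-1)$ has a solution $y_0=(1-x)^{-1}+O(u)$ in $k[[u]]$. The retraction $y\mapsto y_0e$ gives a horizontal decomposition $N'=\Phi\oplus\langle e\rangle$. Any admissible lattice of $N'$ is the sum of its intersections with the two factors. Indeed the quotient by that sum has finite length and is a subquotient of both factors, so $u\delta+1$ and $u\delta$ are both nilpotent on it.

Consequently the image of our lattice in $N/\Phi$ has the same $b$ and $c$. It is spanned by $u^{-b}e$ and some $u^{-c}(t+ge)$, and $\delta t=x^{-1/2}y_0e$ there. Admissibility gives
$$
x^{-1/2}y_0+\delta g\in u^{c-1-b}k[[u]].
$$
If $b<c-1$, the coefficient of $u^0$ says that $x^{-3/2}(1-x)^{-1}dx$ has an algebraic primitive. This is impossible because of the residue at $x=1$.
\end{proof}

\subsection{The obstruction}

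\begin{proof}[Proof of Theorem \ref{counter}]
Let $M_0$ be the direct sum of the $R_S$ with $|S|\in\{0,16,32\}$ and of all the $N_{S',S}$ between these sets. Suppose the system $M$ of Lemma \ref{endo} has a linear form, and let $E_0$ be the resulting bundle. It is the direct sum of bundles $E_0(R_S)$ and $E_0(N_{S',S})$, compatible with the maps $R_{S'}\rightarrow N_{S',S}\rightarrow R_S$. For a set of points $\Xi\subset\pp^1_k$, let $X_S(\Xi)$ be the sum over $\Xi$ of the orders of $r_S$ as a rational section of $E_0(R_S)$. Thus $X_S(\pp^1)$ is $0$ or $1$.

The line subbundle of $E_0(N_{S',S})$ generated by $e$ has degree $\leq1$ and contains $E_0(R_{S'})$. The quotient line bundle corresponding to $t$ has degree $\geq0$ and is contained in $E_0(R_S)$. So each of these two inclusions has colength at most one. Sum the inequalities of Lemma \ref{tie} over a set $\Xi$ disjoint from $C_D$, for both $N_{S',S}$ and $N_{S,S'}$. Using \eqref{ratio} we obtain
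\begin{align*}
|X_{S'}(\Xi)-X_S(\Xi)|&\leq2 &&\mbox{if }\infty\notin\Xi,\\
\bigl|X_{S'}(\Xi)-X_S(\Xi)-\half(|S'|-|S|)\bigr|&\leq3 &&\mbox{if }\infty\in\Xi.
\end{align*}
Let $|S|=16$. Apply the first inequality to $S\subset I$ with $\Xi=C_S$, and the second to $\emptyset\subset S$ with $\Xi=\pp^1-C_S$. Since $|X_S(\pp^1)-X_\emptyset(\pp^1)|\leq1$, we get
$$
\Bigl|\sum_{l\in S}\Delta_l\Bigr|\leq6,\qquad\mbox{where}\quad
\Delta_l:=X_I(C_{\{l\}})-X_\emptyset(C_{\{l\}})+\half .
$$
The $32$ numbers $\Delta_l$ lie in $\half+\zz$, and we can choose $S$ so that those with $l\in S$ have the same sign. Their sum then has absolute value at least $8$, a contradiction.
\end{proof}

The example has very large rank and many variables, and its hypergeometric parameters are irrational. It shows that the existence of a regular dimension shift is not enough by itself to give a linear form.

\begin{question}\label{special}
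Does the system of a Feynman graph still have a linear form when the masses are specialized?
\end{question}

By Corollary \ref{split}, a graph without a linear form would need to have two Jordan-H\"older factors with a common element in their spectra, and a Jordan-H\"older filtration which doesn't split formally at $\eps=\infty$.

\end{document}
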